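\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}\par\nopagebreak\medskip\noindent\ignorespaces}

\title{Universal Self-Similar Decay from Ergodic Initial Data\\ in the Kraichnan Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the full probability law of a passive scalar decaying in the inertial-convective range of the Kraichnan model, in any dimension $d\ge2$ and for any roughness exponent $0<\zeta<2$. Put $\gamma=2-\zeta$, let $\mu$ be the initial spectral measure, and let $J=\int|k|^{-d-\gamma}\mu(dk)$. This is the spectral form of the invariant $J_1$ of Eyink and Xin. We prove that every ergodic initial field with finite variance and $0<J<\infty$ converges in law, after rescaling, to one and the same random field. No mixing, isotropy or higher moment is assumed, and periodic data are included. The limit is a mixture of Gaussian fields whose random covariance is the instantaneous dissipation rate of an auxiliary scalar. Its two-point function is the scaling solution $\Phi_1$ of Eyink and Xin, all its moments are finite, and its flatness is strictly greater than $3$. Under an additional moment condition all $N$-point functions converge. The condition on $J$ is sharp: every continuous spectral density with $J=\infty$ belongs to an ergodic field for which the normalized scalar has no nonzero limit law.
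\end{abstract}

\begin{center}{\bf TABLE OF CONTENTS}\end{center}
\noindent{\bf 1. Introduction}

\noindent{\bf 2. Background Material}

{\em (2.1) Construction of the Model}

{\em (2.2) Exact Two-Point Solutions}

\noindent{\bf 3. The Dissipation Rate and the Limit Field}

{\em (3.1) Fluctuations of the Pair Correlation}

{\em (3.2) Existence of the Instantaneous Dissipation Rate}

{\em (3.3) The Limit Field \& Its Non-Gaussianity}

\noindent{\bf 4. Convergence to the Universal Law}

{\em (4.1) The Limit Theorem \& Its Physical Origin}

{\em (4.2) The Filtered Scalar}

{\em (4.3) Initial Data with a Finite Invariant}

{\em (4.4) Convergence of the $N$-Point Functions}

{\em (4.5) Initial Data with an Infinite Invariant}

\noindent{\bf 5. Conclusions}

\noindent{\bf Appendix: Smoothing of Integrable Data}

\section{Introduction}

Theories of decaying turbulence usually assume that the late stages are described by one growing length $L(t)$ and one falling amplitude $\vartheta(t)$. For the covariance of a scalar field $\theta$ the assumption, which goes back to von K\'arm\'an and Howarth \cite{vKH}, reads
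\begin{equation}
\Theta(r,t)\approx\vartheta^2(t)\,\Phi(r/L(t)). \label{ss}
\end{equation}
A much stronger statement is that the random field $\theta(L(t)x,t)/\vartheta(t)$ has a limiting probability law. One would like to know which initial data have this property, and how much of the data the limit remembers.

These questions are precise in Kraichnan's model \cite{Kr},
\begin{equation}
d\theta+\circ\, W(x,dt)\cdot\nabla\theta=0,\qquad x\in\R^d,\quad d\ge2. \label{spde}
\end{equation}
Here $W$ is Gaussian, incompressible and Brownian in time. In the inertial-convective range its spatial increments have covariance $2Q(z)$ per unit time, where
\begin{equation}
Q(z)=D_1|z|^\zeta\Big[I+\frac{\zeta}{d-1}\Big(I-\frac{z\otimes z}{|z|^2}\Big)\Big],\qquad 0<\zeta<2. \label{Q}
\end{equation}
We set $\gamma=2-\zeta$ and choose the unit of time so that $D_1=1/\gamma$. Then $L(t)=t^{1/\gamma}$.

Eyink and Xin \cite{EX} found all isotropic solutions of the form (\ref{ss}) and studied their domains of attraction. The fastest realizable decay is $\vartheta^2\propto L^{-d-\gamma}$, with scaling function
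\begin{equation}
\Phi_1(r)=\big(1-r^\gamma/d\big)\,e^{-r^\gamma/\gamma}. \label{Phi1}
\end{equation}
They proved that it attracts isotropic covariances $\Theta_0$ with $\int(1+|z|^\gamma)|\Theta_0|<\infty$, vanishing Corrsin invariant $J_0=\int\Theta_0$, and nonzero next invariant $J_1\propto-\int|z|^\gamma\Theta_0$. Anisotropic data and correlations of higher order were left as open problems.

The closest later work is that of Chaves, Eyink, Frisch and Vergassola \cite{CEFV}, reviewed in \cite{FGV}. By a formal analysis of the moments they predicted that the whole distribution becomes self-similar, with one universality class for $J_0\ne0$ and another for $J_0=0$. They assume that the initial cumulants of every order are integrable. For $J_0=0$ their formula for the moments involves a coincident-point limit of the many-particle propagator, for which they refer to a preprint of \cite{Hak}. Non-Gaussianity is supported there by a heuristic argument and by simulation. The rigorous literature has treated the construction of solutions \cite{LJR}, bounds on many-particle propagators \cite{Hak}, and anomalous dissipation and regularization \cite{Row,GGM,DGP}. In particular, Drivas, Galeati and Pappalettera \cite{DGP} proved a Yaglom law for the dissipation, averaged over the velocity, over time and over directions. We know of no earlier theorem on the long-time law of the decaying scalar in this range.

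Our aim is to prove such a theorem, and to show that the second class is much larger than was predicted. Write $\Theta_0(z)=\int e^{ik\cdot z}\mu(dk)$ and
\begin{equation}
J=\int|k|^{-d-\gamma}\,\mu(dk)\in[0,\infty]. \label{J}
\end{equation}
This integral appears in the realizability argument of \cite{EX}, where it is credited to D.~Thomson. For the covariances described below (\ref{Phi1}), isotropic or not, Fubini's theorem gives
\[
J=(2\pi)^{-d}\iint\Theta_0(z)\,\frac{\cos k\cdot z-1}{|k|^{d+\gamma}}\,dk\,dz=-C\int|z|^\gamma\Theta_0(z)\,dz ,\qquad C>0,
\]
so that $J$ extends $J_1$. We construct a non-Gaussian field $Z$ with covariance $\Phi_1$, depending only on $d$ and $\zeta$. We then prove that
\[
\theta(L(t)x,t)/\vartheta(t)\longrightarrow Z(x)\quad\text{in law}
\]
for {\it every} ergodic initial field of finite variance with $0<J<\infty$ (Theorem 1). The data need not obey any central limit theorem, and their cumulants need not decay or even exist. A single sine wave with a random phase is an example. We also prove the convergence of moments predicted for this class in \cite{CEFV}, for Gaussian and finite-range data among others (Theorem 2). Finally we show that ergodicity is not enough when $J=\infty$ (Theorem 3).

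\section{Background Material}

We write $\la f,g\ra=\int fg$, $\hat f(k)=\int fe^{-ik\cdot x}dx$ and $\delta_zf(x)=f(x+z)-f(x)$. The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, while $\tn{\xi}_p=(\E|\xi|^p)^{1/p}$. An {\it initial field} $\theta_0$ is a real, measurable, statistically homogeneous field with $\E\theta_0^2<\infty$, independent of the velocity. Ergodicity refers to the translations of $\R^d$.

\head{(2.1) Construction of the Model}
For a suitable $D>0$ one has $Q(z)=\int(1-\cos k\cdot z)\hat D(k)\,dk$, with $\hat D(k)=D|k|^{-d-\zeta}(I-k\otimes k/|k|^2)$. Let $\chi$ be smooth, radial and nonincreasing, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Define
\[
Q^K(z)=\int(1-\cos k\cdot z)\chi(k/K)\hat D\,dk,\qquad
D^{>K}(z)=\int\cos(k\cdot z)\,(1-\chi(k/K))\hat D\,dk .
\]
Both matrices are divergence-free, and $D^{>K}$ is bounded and decays faster than any power. We have $D^{>K}(0)=2\kappa_KI$, with an eddy diffusivity $\kappa_K\propto K^{-\zeta}$. Put
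\[
A^K=Q^K+2\kappa_KI=Q+D^{>K}.
\]

The velocity itself has infinite variance, so a frame must be chosen. Fix $\Lambda>0$ and let $W^\Lambda$ be the Brownian field with covariance $Q^\Lambda(x)+Q^\Lambda(y)-Q^\Lambda(x-y)$ per unit time. For $K\ge\Lambda$ we obtain $W^K$ by adding homogeneous fields, independent over disjoint ranges of $K$, such that $W^{K'}-W^K$ has covariance $D^{>K}-D^{>K'}$. We set $W=W^\infty$. At level $K<\infty$ particles obey
\begin{equation}
dX=W^K(X,dt)+\sqrt{2\kappa_K}\,dB, \label{sde}
\end{equation}
with $B$ an independent Brownian motion. The coefficients are smooth and the It\^o and Stratonovich forms agree. Thus (\ref{sde}) generates a flow of volume-preserving diffeomorphisms, whose derivatives have moments bounded uniformly in the starting point \cite{Kun}. Let $\theta^K(x,t)$ be the average over $B$ of $\theta_0$ at the foot of the backward trajectory from $(x,t)$.

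For one particle at level $K'>K$, the terms $(W^{K'}-W^K)(X,dt)+\sqrt{2\kappa_{K'}}\,dB$ form, by L\'evy's theorem, a Brownian motion of diffusivity $\kappa_K$ that is independent of the fields up to level $K$. Hence $\theta^K$ is a martingale in $K$. We define the solution $\theta$ of (\ref{spde}) as its mean-square limit. This is a form of the statistical solution of Le Jan and Raimond, to whom the filtering idea is also due \cite{LJR}. For a deterministic datum $f\in L^1\cap L^\infty$ the limit exists in $L^2(\Omega\times\R^d)$. We call that solution $\rho_\tau$, and put
\[
G_\tau(z)=\int\rho_\tau(x)\rho_\tau(x+z)\,dx,\qquad S_\tau(z)=G_\tau(0)-G_\tau(z)=\tfrac12\|\delta_z\rho_\tau\|_2^2 .
\]
These are {\it random} functions, since no average over the velocity is taken. The following properties hold at level $K$ and pass to the limit.

(a) The map $f\mapsto\rho_\tau$ is linear, preserves positivity, and almost surely contracts every $L^p$ norm. It can be restarted at any fixed time, with independent velocity increments. For $\psi\in C_c^\infty$,
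\begin{equation}
d\la\rho,\psi\ra=\la\rho,(Q^\Lambda+\kappa_\Lambda I):\nabla^2\psi\ra\,d\tau+\la\rho,\nabla\psi\cdot W(d\tau)\ra. \label{weak}
\end{equation}

(b) For $0\le u\le t$ one has the duality $\la\theta(t),f\ra=\la\theta(u),\rho_{t-u}\ra$, where $\rho$ is driven by the reversed velocity $\tau\mapsto W(t-\tau)-W(t)$. The reversed velocity has the law of $W$.

(c) The field $\theta(\cdot,t)$ is homogeneous. Its law, and the law of the process $G$, do not depend on $\Lambda$. Indeed, for bounded data their moments involve only the relative motion of several particles (\ref{sde}) with independent $B$'s, and the law of that motion is fixed by $Q^K$ and $\kappa_K$. General data follow by truncation. For the same reason the law of $G$ is unchanged when $f$ is translated.

(d) The change of variables $(x,t)\to(x/L,t/L^\gamma)$ turns the construction with parameter $\Lambda$ into the one with parameter $\Lambda L$.

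The freedom to choose $\Lambda$ will be used in Section 4.

\head{(2.2) Exact Two-Point Solutions}
At level $K$ the separation of two particles has generator $A^K:\nabla^2$. Since $A^K\to Q$ uniformly, the covariance $\Theta_t$ of $\theta(\cdot,t)$ is a bounded weak solution of $\partial_t\Theta=\M\Theta$, where
\[
\M=Q:\nabla^2=\nabla\cdot Q\nabla=\frac1\gamma\Big[r^{1-d}\partial_r\,r^{d-1+\zeta}\partial_r+\Big(1+\frac\zeta{d-1}\Big)r^{-\gamma}\Delta_{S^{d-1}}\Big].
\]
We use three families of known solutions of this equation \cite{EX,BGK}, each easily checked by differentiation. The first two are
\[
g_s(z)=c_0s^{-d/\gamma}e^{-|z|^\gamma/\gamma s},\qquad h_s=-\partial_sg_s,
\]
with $c_0$ chosen so that $\int g_s=1$. Note that $\int h_s=0$, $\int|z|^\gamma h_s=-d$, and $h_1(z)=h_1(0)\Phi_1(|z|)$. The third is
\begin{equation}
F_s(z)=s^{-(d+2\sigma)/\gamma}|z|^\sigma\,\mathcal Y(z/|z|)\,e^{-|z|^\gamma/\gamma s}. \label{F}
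\end{equation}
Here $\mathcal Y$ is a spherical harmonic of degree $j\ge2$, and $\sigma>0$ solves
\[
\sigma(\sigma+d-\gamma)=\Big(1+\frac{\zeta}{d-1}\Big)j(j+d-2).
\]
The right side exceeds $2d>\gamma d$, so $\sigma>\gamma$. All these functions can be tested against bounded weak solutions. Cutting one of them off at $|z|\sim\delta$ changes its image under $\M$ by $O(\delta^{d-\gamma})$ in $L^1$, and the decay at infinity is rapid.

The function $\hat g_1$ is a multiple of an isotropic $\gamma$-stable density $p_d$. It is therefore positive, and $\hat g_1(k)\sim c_*|k|^{-d-\gamma}$ at infinity for some $c_*>0$ \cite{BG}. The relation $p_d'(r)=-2\pi r\,p_{d+2}(r)$ and the scaling $\hat g_s(k)=\hat g_1(s^{1/\gamma}k)$ then give
\begin{equation}
|\nabla^j\hat g_1(k)|\le C(1+|k|)^{-d-\gamma-j}\quad(j\le2),\qquad 0<\hat h_s(k)\le \frac Cs\,\hat g_s(k)\quad(k\ne0). \label{stable}
\end{equation}
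For $k\ne0$, $\hat h_s(k)\,ds$ is a probability measure under which the law of $s|k|^\gamma$ does not depend on $k$. Keeping only $s|k|^\gamma\le1$, we find $1-\cos k\cdot z\le C\int_0^\infty\min(1,|z|^2s^{-2/\gamma})\hat h_s(k)\,ds$. Thus every real continuous positive-definite function $\Psi$ satisfies $\la\Psi,h_s\ra\ge0$ and
\begin{equation}
\Psi(0)-\Psi(z)\le C\int_0^\infty\min(1,|z|^2s^{-2/\gamma})\,\la\Psi,h_s\ra\,ds. \label{shell}
\end{equation}

Testing the equation for $\Theta$ gives $\la\Theta_t,g_s\ra=\int\hat g_{t+s}\,d\mu$. Hence $\vartheta^2(t):=\E\theta^2(x,t)$ satisfies
\begin{equation}
\vartheta^2(t)=\int\hat g_t\,d\mu,\qquad L^{d+\gamma}\vartheta^2(t)\le CJ,\qquad \lim_{t\to\infty}L^{d+\gamma}\vartheta^2(t)=c_*J . \label{energy}
\end{equation}
The limit follows from dominated convergence if $J<\infty$ and from Fatou's lemma if $J=\infty$. Moreover $\la\Theta_t,h_s\ra=\int\hat h_{t+s}\,d\mu\le C\vartheta^2(t)/t$, so (\ref{shell}) yields
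\begin{equation}
\E|\theta(Lx,t)-\theta(Ly,t)|^2\le C\vartheta^2(t)\,|x-y|^\gamma. \label{equi}
\end{equation}

\section{The Dissipation Rate and the Limit Field}

In this section $f\in L^1\cap L^\infty$ and $2\le p<\infty$. The constants in the numbered estimates do not depend on $\Lambda$. We put
\[
\beta=\frac\gamma{2d},\qquad b=\frac12-\beta .
\]
The arguments depend on the inequality $b>0$, which holds because $\gamma<2\le d$.

\head{(3.1) Fluctuations of the Pair Correlation}
We first show that $G_\tau$ solves the two-point equation up to a martingale that is small at small scales. For a test function $\psi(\tau,z)$,
\begin{equation}
d\la G,\psi\ra=\la G,(\partial_\tau+\M)\psi\ra\,d\tau+dN,\qquad
\Big(\frac{d[N]}{d\tau}\Big)^{1/2}\le C\|f\|_\infty^{2\beta}\int|z|\,|\nabla\psi|\,S_\tau(z)^{1-\beta}dz . \label{ito}
\end{equation}
At level $K$, It\^o's formula gives the first relation, with $A^K$ in place of $Q$ and
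\[
dN=\iint\rho(x)\rho(y)\,\nabla\psi(y-x)\cdot\big(W^K(y,d\tau)-W^K(x,d\tau)\big)\,dx\,dy .
\]
By incompressibility the kernel multiplying $\rho(x)\rho(y)$ has zero integral in each variable. We may therefore replace $\rho(x)\rho(y)$ by $-\frac12|\rho(y)-\rho(x)|^2$, as in the usual derivation of Yaglom's relation:
\[
dN=-\frac12\int dz\,\nabla\psi(z)\cdot\int w(x)\,\delta_zW^K(x,d\tau)\,dx,\qquad w=|\delta_z\rho|^2 .
\]
For any $R>0$ the variance of the inner integral per unit time is at most
\[
C|z|^2\int|\hat w(k)|^2|k|^{\gamma-d}dk\le C|z|^2\big(R^\gamma\|w\|_1^2+R^{\gamma-d}\|w\|_1\|w\|_\infty\big).
\]
The choice $R^d=\|w\|_\infty/\|w\|_1$ gives $C|z|^2\|w\|_1^{2-2\beta}\|w\|_\infty^{2\beta}$. Since $\|w\|_1=2S_\tau(z)$ and $\|w\|_\infty\le4\|f\|_\infty^2$, Minkowski's inequality proves the bound in (\ref{ito}). The same estimate applied to $|\delta_z\rho^K|^2-|\delta_z\rho|^2$, together with dominated convergence for the modes above $K$, shows that the martingales converge as $K\to\infty$. The cutoffs of Section 2.2 extend (\ref{ito}) to $g_s$, $h_s$ and $F_s$.

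Let $\psi_s$ be any of these three solutions and let $0\le\tau'<\tau$. With the test function $\psi_{s+\tau-v}$ at time $v$ the drift vanishes. The Burkholder--Davis--Gundy inequality gives
\begin{equation}
\tn{\la G_\tau,\psi_s\ra-\la G_{\tau'},\psi_{s+\tau-\tau'}\ra}_p^2\le C_p\|f\|_\infty^{4\beta}\int_{\tau'}^\tau\Big(\int|z|\,|\nabla\psi_{s+\tau-v}|\;\tn{S_v(z)}_p^{1-\beta}dz\Big)^2dv . \label{bdg}
\end{equation}
Because the power $1-\beta$ is less than one, this inequality can be closed.

\medskip\noindent{\bf Proposition 1.} {\it For $0<\tau\le2$ and all $z$,}
\begin{equation}
\tn{S_\tau(z)}_p\le C_p\big(\|f\|_2^2+\|f\|_\infty^2\big)\,|z|^\gamma/\tau . \label{Sp}
\end{equation}

To prove this, assume $\|f\|_2^2+\|f\|_\infty^2\le1$. For $0<\eta\le1$ let
\[
M=\sup_{0<\tau\le2,\ z}\ \frac{\tau\,\tn{S_\tau(z)}_p}{|z|^\gamma+\eta},
\]
which is finite since $S\le2$. Apply (\ref{bdg}) with $\psi=h$ and $\tau'=\tau/2$. We have $|\la G_{\tau/2},h_{s+\tau/2}\ra|\le\|h_{s+\tau/2}\|_1\le C/\tau$ and, by scaling,
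\[
\int|z|\,|\nabla h_s|\,(|z|^\gamma+\eta)^{1-\beta}dz\le C\big(s^{-\beta}+\eta^{1-\beta}s^{-1}\big).
\]
Using $2\beta<1$ and $\eta^{1-\beta}\le\eta^{1/2}$, we obtain for every $s>0$
\[
\tau\,\tn{\la G_\tau,h_s\ra}_p\le C_p(1+M^{1-\beta})\big(1+(\eta/s)^{1/2}\big).
\]
Now insert this in (\ref{shell}) with $\Psi=G_\tau$:
\[
\tau\,\tn{S_\tau(z)}_p\le C_p(1+M^{1-\beta})\big(|z|^\gamma+\eta^{1/2}|z|^{\gamma/2}\big).
\]
Thus $M\le C_p(1+M^{1-\beta})$, so $M$ is bounded independently of $\eta$. Letting $\eta\to0$ gives (\ref{Sp}).

\medskip
In the Appendix we prove $\tn{\,\|\rho_{1/2}\|_\infty}_p\le C_p\|f\|_1$. Restarting at time $1/2$ and applying (\ref{Sp}), we get bounds that involve only the $L^1$ norm of $f$:
\begin{equation}
\tn{\,\|\rho_1\|_\infty}_p\le C_p\|f\|_1,\qquad \tn{S_1(z)}_p\le C_p\|f\|_1^2\,|z|^\gamma . \label{L1}
\end{equation}

\head{(3.2) Existence of the Instantaneous Dissipation Rate}
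We need a Yaglom law that holds at a fixed time and with no average over the velocity. The averaged law is due to \cite{DGP}.

\medskip\noindent{\bf Proposition 2.} {\it For $\tau>0$ the limit
\begin{equation}
\eps_\tau(f)=\lim_{s\downarrow0}\la G_{\tau-s},h_s\ra\ \ge0 \label{eps}
\end{equation}
exists in every $L^p(\Omega)$ and is $L^p$-continuous in $\tau$. It is the dissipation rate, in the sense that $\|\rho_{\tau'}\|_2^2-\|\rho_\tau\|_2^2=\int_{\tau'}^\tau\eps_v\,dv$ almost surely for $0<\tau'<\tau$. If $\int|z|^\gamma|\psi|<\infty$, and $\tau_\ell\to\tau$ as $\ell\to0$, then}
\begin{equation}
\int\ell^{-\gamma}S_{\tau_\ell}(\ell z)\,\psi(z)\,dz\longrightarrow\frac{\eps_\tau(f)}{d}\int|z|^\gamma\psi(z)\,dz\qquad\text{in }L^p(\Omega). \label{yaglom}
\end{equation}

By scaling we may keep all times in a compact subset of $(0,2)$. Constants may depend on this set, on $f$ and on $p$. By (\ref{ito}), $v\mapsto\la G_v,h_{\tau-v}\ra$ is a nonnegative martingale on $[0,\tau)$. By (\ref{bdg}) and (\ref{Sp}) it converges in $L^p$, and
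\begin{equation}
\tn{\eps_\tau-\la G_{\tau-s},h_s\ra}_p\le C\Big(\int_0^sv^{-2\beta}dv\Big)^{1/2}\le Cs^b,\qquad \E\,\eps_\tau(f)=\la G_0,h_\tau\ra . \label{rate}
\end{equation}
Since $\la G,h_s\ra=-\la S,h_s\ra$, we also have
\[
\tn{\la G_{\tau-s},h_{s+\delta}-h_s\ra}_p\le C\int|z|^\gamma|h_{s+\delta}-h_s|\,dz\le C\delta/s .
\]
Taking $s=\delta^{1/2}$ gives $\tn{\eps_{\tau+\delta}-\eps_\tau}_p\le C\delta^{b/2}$. In particular $\la G_v,h_s\ra\to\eps_\tau$ whenever $v\to\tau$ and $s\to0$.

Next use (\ref{ito}) with the time-independent function $g_s$. The drift is $-\la G,h_s\ra$ and the martingale is $O(s^{1-\beta})$ in $L^p$. The limit $s\to0$ is the energy identity.

It remains to prove (\ref{yaglom}). We may take $\psi$ even. By (\ref{Sp}), both sides are bounded maps from $L^1(|z|^\gamma dz)$ to $L^p(\Omega)$, uniformly in $\ell$. The functions $h_a$ and $F_a$, with $a>0$ and $j$ even, span a dense subspace of the even functions in that space. To see this, let an even function $u$ with $|u|\le C|z|^\gamma$ annihilate all of them. Then $\la u,g_a\ra$ is constant in $a$ and tends to $0$ with $a$, so it vanishes too. Every harmonic component of $u$, multiplied by a power of $r$, thus has zero Laplace transform in the variable $r^\gamma$. Hence $u=0$. It therefore suffices to treat the two families.

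For $\psi=h_a$ put $s=a\ell^\gamma$. The left side of (\ref{yaglom}) is $-\la G_{\tau_\ell},h_s\ra$, which tends to $-\eps_\tau$. This is the required value, since $\int|z|^\gamma h_a=-d$.

For $\psi=F_a$ the left side is $-\ell^{\sigma-\gamma}\la G_{\tau_\ell},F_s\ra$ and the right side is zero. Fix $R>1$ and use (\ref{bdg}) with $\tau'=\tau_\ell-(R-1)s$. By scaling,
\[
\int|z|^\gamma|F_s|\,dz=Cs^{1-\sigma/\gamma},\qquad \int|z|^{1+\gamma(1-\beta)}|\nabla F_s|\,dz=Cs^{1-\beta-\sigma/\gamma}.
\]
With $\la G,F\ra=-\la S,F\ra$ and (\ref{Sp}) this gives
\[
\ell^{\sigma-\gamma}\,\tn{\la G_{\tau_\ell},F_s\ra}_p\le CR^{1-\sigma/\gamma}+C_R\,\ell^{\gamma b}.
\]
Let $\ell\to0$ and then $R\to\infty$. Since $\sigma>\gamma$, the limit is zero and the proof is complete.

\head{(3.3) The Limit Field \& Its Non-Gaussianity}
Write $\eps(f)=\eps_1(f)$. By (\ref{eps}) and (\ref{rate}) this is a random nonnegative quadratic form with
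\[
\E\,\eps(f)=\iint f(x)f(y)\,h_1(x-y)\,dx\,dy .
\]
Let $f_x^\eta$ be a standard radial mollifier of width $\eta$ centered at $x$. Since $h_1$ is continuous, $\E\,\eps(f_x^\eta-f_x^{\eta'})\to0$ as $\eta,\eta'\to0$. By the Schwarz inequality the associated bilinear form, evaluated at $f_x^\eta$ and $f_y^\eta$, converges in $L^1(\Omega)$ to a random nonnegative-definite kernel $\eps(x,y)$. We define the field $Z$ by
\begin{equation}
\E\exp\Big(i\sum_ja_jZ(x_j)\Big)=\E\exp\Big(-\frac1{2h_1(0)}\sum_{j,l}a_ja_l\,\eps(x_j,x_l)\Big). \label{Z}
\end{equation}
Thus $Z(0)$ is a centered normal variable with a random variance. That variance is proportional to the dissipation rate, at time one, of a scalar released from a point.

\medskip\noindent{\bf Proposition 3.} {\it The field $Z$ is homogeneous and isotropic, and $\E Z(x)Z(y)=\Phi_1(|x-y|)$. All its moments are finite, and $\E Z(0)^4>3$ for every $d\ge2$ and $0<\zeta<2$.}

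\medskip
The symmetries follow from (c) and the isotropy of $W$, and the covariance from $\E\,\eps(x,y)=h_1(x-y)$. By (\ref{L1}) and (\ref{yaglom}), $\tn{\eps(f)}_p\le C_p\|f\|_1^2$, so the moments are finite. Since $\E Z(0)^4=3\,\E\,\eps(0,0)^2/(\E\,\eps(0,0))^2$, we must show that $\eps(0,0)$ is not constant.

We first show that $\eps_\tau(f)$ is not constant when $f\ne0$. Suppose that it is. Its value is then $m=\la G_0,h_\tau\ra$, which is positive by (\ref{stable}). The martingale property gives $\la G_\delta,h_{\tau-\delta}\ra=m$ almost surely for each $\delta<\tau$.

Let $v$ be a smooth, odd, compactly supported, divergence-free vector field, with flow $\pi_s$. The spatial Cameron--Martin space of $W$ contains
\[
(2\pi)^{-d}\int\big(e^{ik\cdot x}-\chi(k/\Lambda)\big)\hat v(k)\,dk,
\]
and this equals $v$ because $v$ is odd. Hence there is an equivalent probability measure under which $W$ has drift $v/\delta$ on $[0,\delta]$. Use (\ref{weak}) with the test function $\psi\circ\pi_{1-s/\delta}$ at time $s$. Its time derivative cancels the drift. Under the new measure, therefore,
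\[
\la\rho_\delta,\psi\ra=\la f,\psi\circ\pi_1\ra+O(\delta^{1/2})
\]
in mean square. This applies to the positive and negative parts of $f$ separately. Their limits have full mass, so no mass escapes to infinity as $\delta\to0$. Since $h_{\tau-\delta}\to h_\tau$ uniformly, it follows that
\[
m=\iint f(x)f(y)\,h_\tau(\pi_1x-\pi_1y)\,dx\,dy .
\]
Take $v=\lambda(\partial_2,-\partial_1,0,\dots,0)[x_1x_2\chi(x/R)]$. As $R\to\infty$, $\pi_1$ tends pointwise to the linear map ${\rm diag}(e^\lambda,e^{-\lambda},1,\dots,1)$. As $\lambda\to\infty$ the integral then tends to zero by dominated convergence. This contradicts $m>0$.

Finally, $\E\|\rho_{1/2}\|_2^2=\la G_0,g_{1/2}\ra$ by (\ref{ito}). So the solutions with data $f_0^\eta$ converge at time $1/2$, in $L^2(\Omega\times\R^d)$, to some $\rho^*$ with $\E\|\rho^*\|_2^2=g_{1/2}(0)>0$. By the Appendix and Fatou's lemma, $\rho^*\in L^1\cap L^\infty$ almost surely. Since $\E\,\eps_{1/2}(f)\le C\|f\|_2^2$, we have $\eps(0,0)=\eps_{1/2}(\rho^*)$, computed with the velocity on $[1/2,1]$. Its conditional variance given $\rho^*$ is positive whenever $\rho^*\ne0$. This proves the proposition.

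\section{Convergence to the Universal Law}

\head{(4.1) The Limit Theorem \& Its Physical Origin}
Our main result is the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $d\ge2$ and $0<\zeta<2$. Let $\theta_0$ be any ergodic initial field with $J<\infty$. Then, with $L=t^{1/\gamma}$,
\begin{equation}
L^{(d+\gamma)/2}\,\theta(Lx,t)\longrightarrow(c_*J)^{1/2}\,Z(x)\qquad(t\to\infty) \label{main}
\end{equation}
in the sense of finite-dimensional distributions. In particular $\theta(Lx,t)/\vartheta(t)\to Z(x)$ unless $\theta_0=0$.}

\medskip
If $J=\infty$, the variance of the left side of (\ref{main}) diverges, by (\ref{energy}). The theorem covers every locally square-integrable periodic function of mean zero, shifted uniformly over its cell.

The physical picture, which is only a guide to the proof, is this. When $J<\infty$ the large scales seen at late times are not inherited from the initial data. They are produced by backtransfer, that is, by the velocity acting on scalar gradients at small scales. Many nearly independent eddies contribute, so the velocity itself supplies a central limit theorem. Each contribution is weighted by an increment of the density of backward trajectories. The squares of those increments add up to the dissipation rate of that density, and this is the random variance in (\ref{Z}).

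We begin the proof with a reduction. Let $\psi$ be real, with $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$ and $0\le\hat\psi\le1$. Let $\theta_0^{(n)}$ be $\theta_0$ truncated at $\pm n$. We can choose $\psi$ so that $J(\theta_0-\psi*\theta_0)$ is as small as we wish. For fixed $\psi$,
\[
J\big(\psi*(\theta_0-\theta_0^{(n)})\big)\le C_\psi\,\E|\theta_0-\theta_0^{(n)}|^2\to0 .
\]
Now $J^{1/2}$ is a seminorm. By linearity and (\ref{energy}), both sides of (\ref{main}) depend continuously on $\theta_0$ in this seminorm, in mean square and uniformly in $t$. The field $\psi*\theta_0^{(n)}$ is ergodic. In Sections 4.2 and 4.3 we may therefore assume that {\it $\theta_0$ and its derivatives are bounded, and that $\mu$ is supported in $|k|\ge4a$ for some $a>0$.}

\head{(4.2) The Filtered Scalar}
Take $\Lambda\le a/4$ and put $\varphi_u=\theta^\Lambda(\cdot,u)$ for $0\le u\le1$. This is the scalar averaged over the small eddies $W-W^\Lambda$. It is bounded, smooth and homogeneous, and $\nabla\varphi_u$ has bounded moments of all orders. Its covariance $\Psi_u$ has bounded derivatives and solves $\partial_u\Psi=A^\Lambda:\nabla^2\Psi$. Let $\mu_u$ be its spectral measure. We need two facts. The first is that filtering removes almost all of the invariant.

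\medskip\noindent{\bf Lemma 1.} {\it There is a time $T=T(\Lambda)\in(0,1]$ such that
\begin{equation}
\limsup_{t\to\infty}L^{d+\gamma}\int\hat g_{t-T}\,d\mu_T\le\delta_\Lambda:=C(\Lambda^\gamma+\Lambda^\zeta), \label{loss}
\end{equation}
with $C$ independent of $\Lambda$.}

\medskip
At $z=0$ the equation for $\Psi$ reads $\frac d{du}\E\varphi_u^2=-2\kappa_\Lambda\E|\nabla\varphi_u|^2$. So there is a $T\in(0,1]$ with
\begin{equation}
\int|k|^2d\mu_T\le\E\theta_0^2/(2\kappa_\Lambda)=C\Lambda^\zeta . \label{grad}
\end{equation}
For $V\in C_c^\infty$ the same equation gives $\frac d{du}\int V\,d\mu_u=\int\mathcal A_\Lambda V\,d\mu_u$, where
\[
\mathcal A_\Lambda V(k)=\int k\cdot\hat D(q)k\;\chi(q/\Lambda)\Big[\frac{V(k+q)+V(k-q)}2-V(k)\Big]dq-2\kappa_\Lambda|k|^2V(k).
\]
Put $V_u=\hat g_{t-u}$, so that $(\partial_u+\mathcal A_\infty)V_u=0$. Since $V_u>0$,
\[
(\mathcal A_\infty-\mathcal A_\Lambda)V_u(k)=\int k\cdot\hat D(q)k\,\big(1-\chi(q/\Lambda)\big)V_u(k+q)\,dq\ge0 .
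\]
Let $\tilde V_u(k)=\chi(k/2a)V_u(k)$. The jumps in $\mathcal A_\Lambda$ have size at most $a/2$. For $|k|\le a$ they do not see the cutoff, so $(\partial_u+\mathcal A_\Lambda)\tilde V_u\le0$ there. For $|k|\ge5a$ the expression vanishes. For $a<|k|<5a$ we drop the negative term containing $\kappa_\Lambda$. We then use Taylor's formula, (\ref{stable}), and $\int|q|^2|\hat D(q)|\chi(q/\Lambda)\,dq=C\Lambda^\gamma$. For $t\ge2$ the result is
\[
(\partial_u+\mathcal A_\Lambda)\tilde V_u\le CL^{-d-\gamma}(t^{-1}+\Lambda^\gamma).
\]
As $\int\tilde V_0\,d\mu=0$, we get $L^{d+\gamma}\int\tilde V_T\,d\mu_T\le C(t^{-1}+\Lambda^\gamma)$. Also $L^{d+\gamma}(V_T-\tilde V_T)\le C|k|^2$, and (\ref{grad}) completes the proof.

\medskip
The second fact is that the large eddies turn ergodicity into mixing, because they displace distant regions at random relative to one another. This is the only place where ergodicity is used.

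\medskip\noindent{\bf Lemma 2.} {\it For $u\in(0,1]$ and $z\in\R^d$, the covariance between any components of $\nabla\varphi_u(0)\otimes\nabla\varphi_u(z)$ and $\nabla\varphi_u(y)\otimes\nabla\varphi_u(y+z)$ tends to zero as $|y|\to\infty$.}

\medskip
Difference quotients of $\varphi_u$ converge in $L^4(\Omega)$, uniformly in position by homogeneity. So it suffices to prove that
\begin{equation}
\E\,\varphi_u(0)\varphi_u(z)\varphi_u(y)\varphi_u(y+z')\to\Psi_u(z)\Psi_u(z') \label{four}
\end{equation}
for all $z,z'$. Let $X_1,\dots,X_4$ be backward particles at level $\Lambda$, with independent $B$'s, started at $0,z,y,y+z'$. Put $U=X_2-X_1$, $U'=X_4-X_3$ and $Y=X_3-X_1$. The left side of (\ref{four}) equals
\[
\E\,\Theta_0(U_u)\Theta_0(U'_u)+\E\,c(U_u,U_u',Y_u),
\]
where $c(r,r',y)={\rm Cov}\big(\theta_0(0)\theta_0(r),\,\theta_0(y)\theta_0(y+r')\big)$. Each of $U,U',Y$ has generator $A^\Lambda:\nabla^2$. In particular the separate laws of $U$ and $U'$ do not depend on $y$. Gronwall's inequality gives $\E|Y_s-y|^2=O(|y|^\zeta)=o(|y|^2)$. Since $A^\Lambda=Q+O(1)$ and $Q$ is homogeneous of degree $\zeta<2$,
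\begin{equation}
\sup_{s\le1}\E|A^\Lambda(Y_s)-A^\Lambda(y)|=o(|y|^\zeta). \label{frozen}
\end{equation}

Consider the first term. The cross-variation of $U$ and $U'$ per unit time is
\[
\int(e^{ik\cdot U}-1)(e^{-ik\cdot U'}-1)\,e^{-ik\cdot Y}\chi(k/\Lambda)\hat D(k)\,dk .
\]
It is bounded by $C|U||U'|$. By the Riemann--Lebesgue lemma it tends to zero as $|Y|\to\infty$, locally uniformly in $U,U'$. It\^o's formula for $\Psi_{u-s}(U_s)\Psi_{u-s}(U_s')$ therefore shows that the first term tends to $\Psi_u(z)\Psi_u(z')$.

For the second term, fix $q\ne0$ and $\psi\in C_c^\infty(\R^{2d})$. Put $m(s)=\E\,\psi(U_s,U_s')e^{iq\cdot Y_s}$ and $\lambda=q\cdot A^\Lambda(y)q$, which is of exact order $|y|^\zeta$. On the support of $\psi$ the cross-variations of $Y$ with $U$ and $U'$ are $O(1+|Y|^{\zeta/2})$ per unit time, by the Schwarz inequality. It\^o's formula and (\ref{frozen}) give
\[
m'(s)=-\lambda m(s)+o(\lambda)
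\]
uniformly in $s\le1$. Hence $m(u)\to0$.

By the spectral theorem $c(r,r',y)=\int e^{iq\cdot y}\nu_{r,r'}(dq)$ for a finite complex measure $\nu_{r,r'}$. By ergodicity this measure has no atom at $q=0$. Dominated convergence gives $\E\,\psi(U_u,U_u')\,c(r,r',Y_u)\to0$ for fixed $r,r'$. The function $c$ is bounded and is Lipschitz in $(r,r')$ uniformly in $y$, and the pairs $(U_u,U_u')$ are tight. A fine partition of unity in $(r,r')$ now shows that the second term tends to zero. This proves (\ref{four}).

\head{(4.3) Initial Data with a Finite Invariant}
We now prove Theorem 1. Fix a nonzero $f\in C_c^\infty$ and put $f_L=L^{(\gamma-d)/2}f(\cdot/L)$. We study
\[
\Xi=\la\theta(t),f_L\ra=\int L^{(d+\gamma)/2}\theta(Lx,t)f(x)\,dx .
\]
Let $\rho^{(u)}$ be $f_L$ transported backward from time $t$ to time $u$, as in (b), and let $S^{(u)}(z)=\frac12\|\delta_z\rho^{(u)}\|_2^2$. Let $\tilde\eps$ be the dissipation rate of this backward solution at $u=T$. By (c) and (d), jointly in $u$ and $z$,
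\begin{equation}
\big(S^{(u)}(z),\ \tilde\eps\,\big)\ \overset{\rm law}=\ \big(L^\gamma S_{1-u/t}(z/L),\ \eps_{1-T/t}(f)\big), \label{scale}
\end{equation}
where $S$ belongs to the datum $f$. In particular $\tn{S^{(u)}(z)}_2\le C|z|^\gamma$ for $u\le1$ and $t\ge2$.

Let $\mathcal G_u$ be generated by $\theta_0$, by all of $W^\Lambda$, and by the increments of $W-W^\Lambda$ on $[u,t]$. Duality gives $\E(\Xi\,|\,\mathcal G_u)=\la\varphi_u,\rho^{(u)}\ra$, a martingale as $u$ decreases. We claim that
\begin{equation}
\Xi=\la\varphi_T,\rho^{(T)}\ra+N,\qquad N=-\int_0^T\big\la\rho^{(u)}\nabla\varphi_u,\,(W-W^\Lambda)(du)\big\ra, \label{split}
\end{equation}
with a backward It\^o integral. At level $K$, differentiation of the smooth flow shows that the Malliavin derivative of $\la\theta^K(t),f_L\ra$, with respect to the velocity at time $u$ in the direction $v$, is $-\la\rho^{K,(u)},v\cdot\nabla\theta^K(u)\ra$. Conditioning on $\mathcal G_u$ replaces $\theta^K(u)$ by $\varphi_u$. So at level $K$, (\ref{split}) is the Clark--Ocone formula \cite{Nua} in reversed time. It passes to the limit by the It\^o isometry. Indeed, convolution with $D^{>\Lambda}$ is bounded on $L^2$, and by independence and homogeneity
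\[
\E\|(\rho^{K,(u)}-\rho^{(u)})\nabla\varphi_u\|_2^2=\E\|\rho^{K,(u)}-\rho^{(u)}\|_2^2\ \E|\nabla\varphi_u|^2\to0 .
\]

The first term in (\ref{split}) is the pairing of $f_L$ with the solution started from the homogeneous field $\varphi_T$ at time $T$. By (\ref{energy}) and Lemma 1,
\begin{equation}
\limsup_{t\to\infty}\E\la\varphi_T,\rho^{(T)}\ra^2\le\delta_\Lambda\|f\|_1^2 . \label{rem}
\end{equation}

The quadratic variation of the second term is
\[
[N]=\int_0^Tdu\iint\rho^{(u)}(x)\rho^{(u)}(y)\,\nabla\varphi_u(x)\cdot D^{>\Lambda}(x-y)\nabla\varphi_u(y)\,dx\,dy .
\]
Since $D^{>\Lambda}$ is divergence-free and rapidly decreasing, the kernel again has zero integral in each variable. Thus $[N]=\int_0^Tdu\int dz\,\la w_{u,z},H_{u,z}\ra$, where
\[
w_{u,z}=\tfrac12|\delta_z\rho^{(u)}|^2,\qquad H_{u,z}(x)=-\nabla\varphi_u(x)\cdot D^{>\Lambda}(z)\nabla\varphi_u(x+z).
\]
The weight $w$ depends only on the velocity after time $u$, so it is independent of $H$. It has mass $S^{(u)}(z)$, and $\|w\|_\infty\le CL^{\gamma-d}$. Therefore, for every $R$,
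\[
\E\la w,H-\E H\ra^2\le\sup_{|y|\ge R}|{\rm Cov}(H(0),H(y))|\;\E S^{(u)}(z)^2+CR^dL^{\gamma-d}\,\E S^{(u)}(z).
\]
Let $t\to\infty$ and then $R\to\infty$. By $\gamma<d$ and Lemma 2, $\tn{\la w,H-\E H\ra}_2\to0$ for each $u>0$ and each $z$. This norm is also at most $C|z|^\gamma|D^{>\Lambda}(z)|$, which is integrable. Hence
\[
[N]-\int_0^Tdu\int S^{(u)}(z)\,\E H_{u,z}\,dz\to0\quad\text{in }L^2(\Omega).
\]
Now use (\ref{scale}) and Proposition 2, with $\ell=1/L$, $\tau_\ell=1-u/t$ and $\psi(z)=\E H_{u,z}$. Dominated convergence in $u$ gives
\begin{equation}
[N]-c_\Lambda\tilde\eps\to0\quad\text{in }L^2(\Omega),\qquad c_\Lambda=\frac1d\int_0^Tdu\int|z|^\gamma\,\E H_{u,z}\,dz . \label{QV}
\end{equation}
The constant $c_\Lambda$ does not depend on $f$. It is nonnegative because $[N]$ is.

We finish as in the standard proof of the martingale central limit theorem. The variable $V=c_\Lambda\tilde\eps$ is $\mathcal G_T$-measurable, so it is known when the martingale starts. Let $N'$ be $N$ stopped when its quadratic variation reaches $V+1$. Then $\exp(iN'+\frac12[N']-\frac12V)$ is bounded, and its conditional mean given $\mathcal G_T$ is $e^{-V/2}$. By (\ref{QV}), $N'=N$ with probability tending to one, and $[N']-V\to0$ in probability. So $\E e^{iN}-\E e^{-V/2}\to0$. With (\ref{scale}) and (\ref{rem}) we obtain
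\begin{equation}
\limsup_{t\to\infty}\big|\E e^{i\Xi}-\E e^{-c_\Lambda\eps(f)/2}\big|\le\delta_\Lambda^{1/2}\|f\|_1 . \label{cf}
\end{equation}

To identify $c_\Lambda$, note that the two terms in (\ref{split}) are orthogonal. Hence
\[
\limsup_{t\to\infty}\big|\E\,\Xi^2-c_\Lambda\E\,\eps(f)\big|\le\delta_\Lambda\|f\|_1^2 .
\]
Take $f=f_0^\eta$ and let $\eta\to0$. By (\ref{energy}) and (\ref{equi}), $|c_*J-c_\Lambda h_1(0)|\le\delta_\Lambda$. The laws of $\Xi$ and $\eps(f)$ do not depend on $\Lambda$, so we may let $\Lambda\to0$ in (\ref{cf}):
\[
\lim_{t\to\infty}\E e^{i\Xi}=\E\exp\Big(-\frac{c_*J}{2h_1(0)}\,\eps(f)\Big).
\]
Finally take $f=\sum_ja_jf_{x_j}^\eta$. By (\ref{energy}) and (\ref{equi}), $\Xi$ differs from $\sum_ja_jL^{(d+\gamma)/2}\theta(Lx_j,t)$ by $O(\eta^{\gamma/2})$ in $L^2(\Omega)$, uniformly in $t$. Letting $\eta\to0$ and comparing with (\ref{Z}) proves Theorem 1.

\head{(4.4) Convergence of the $N$-Point Functions}
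Theorem 1 assumes no moments beyond the second. To obtain convergence of higher moments we add a condition on the data. Suppose that for every even $p$ there are a constant $C_p$ and a measure $\omega_p\ge0$, with $\int|z|^\gamma\omega_p(dz)<\infty$, such that
\begin{equation}
\tn{\la\theta_0,v\ra}_p^2\le\int\|\delta_zv\|_2^2\,\omega_p(dz)+C_p\|v\|_\infty^2\qquad\text{for all }v\in L^1\cap L^\infty . \label{H}
\end{equation}

\noindent{\bf Theorem 2.} {\it Under the hypotheses of Theorem 1 and (\ref{H}), for every $N$,
\[
L^{N(d+\gamma)/2}\,\E\prod_{j=1}^N\theta(Lx_j,t)\longrightarrow(c_*J)^{N/2}\,\E\prod_{j=1}^NZ(x_j)
\]
uniformly on compact sets, coincident points included. These hypotheses hold for centered data with $\int\Theta_0=0$ in each of two cases: Gaussian data with $\int(1+|z|^\gamma)|\Theta_0|<\infty$, and data with a finite range of dependence and moments of all orders.}

\medskip
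Apply (\ref{H}) to $v=\rho^{(0)}$, conditionally on the velocity. Scaling and (\ref{L1}) give
\[
\tn{\Xi}_p^2\le C_p\|f\|_1^2\Big(\int|z|^\gamma\omega_p(dz)+L^{\gamma-d}\Big).
\]
Take $f=f_x^\eta$ and let $\eta\to0$. By Fatou's lemma the left side of (\ref{main}) is bounded in every $L^p(\Omega)$ for $t\ge1$. Convergence in law therefore implies convergence of moments. These are equicontinuous by (\ref{equi}) and H\"older's inequality, so the convergence is uniform on compact sets.

In both special cases the data are ergodic and $J<\infty$. Also
\[
\E\la\theta_0,v\ra^2=-\tfrac12\int\|\delta_zv\|_2^2\,\Theta_0(z)\,dz,
\]
which proves (\ref{H}) for Gaussian data.

For data of finite range we use a sum rule noted in \cite{CEFV}. Let $P$ be a polynomial in finitely many values of $\theta_0$. Integrate $\theta_0$, and the translates of $P$, over a ball of radius $R$. The variances of these two integrals are $o(R^d)$ and $O(R^d)$. By the Schwarz inequality their covariance is $o(R^d)$, so $\int{\rm Cov}(\theta_0(x),P)\,dx=0$. It follows that the $n$th cumulant function $K_n$ of $\theta_0$ has zero integral in each variable. For $n\ge3$ the $n$th cumulant of $\la\theta_0,v\ra$ therefore equals
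\[
\int K_n(x_1,\dots,x_n)\,[v(x_1)-v(x_n)]\,[v(x_2)-v(x_n)]\,v(x_3)\cdots v(x_n)\,dx_1\cdots dx_n .
\]
The function $K_n$ is bounded, and it vanishes unless all its arguments lie within some distance $R_n$ of one another. So this cumulant is bounded in absolute value by $C_n\|v\|_\infty^{n-2}\int_{|z|\le R_n}\|\delta_zv\|_2^2\,dz$. Expanding the $p$th moment in cumulants gives (\ref{H}).

\head{(4.5) Initial Data with an Infinite Invariant}
We show last that the finiteness of $J$ is needed for a theorem that assumes only ergodicity.

\medskip\noindent{\bf Theorem 3.} {\it Let $e(k)\ge0$ be even, integrable and continuous on $\R^d\setminus\{0\}$, with $\int|k|^{-d-\gamma}e\,dk=\infty$. Then there are an ergodic initial field with spectral density exactly $e$, and times $t_n\to\infty$, such that $\theta(0,t_n)/\vartheta(t_n)\to0$ in probability.}

\medskip
By (\ref{energy}), $L^{d+\gamma}\vartheta^2(t)\to\infty$. The wavenumbers outside any fixed ball about the origin contribute only $O(L^{-d-\gamma})$ to $\vartheta^2(t)=\int\hat g_t\,e\,dk$. We can therefore choose inductively $t_n\ge n$ and then $k_n<k_{n-1}$, so that the annulus $\mathcal R_n=\{k_n<|k|<k_{n-1}\}$ carries a fraction at least $1-1/n$ of $\vartheta^2(t_n)$. Next choose $e_n=\chi_n\,(e-\delta_n)_+$ carrying a fraction at least $1-2/n$. Here $\delta_n>0$, and $0\le\chi_n\le1$ is even, continuous and compactly supported in $\mathcal R_n$.

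Let $\Gamma_n$ be centered Gaussian fields with spectral densities $e_n$. Let $\xi_n$ be centered Gaussian fields of unit variance with a fixed compactly supported spectral density. All these fields are independent. Put
\[
m_n(x)=\xi_n(x/R_n)^n\big/\sqrt{(2n-1)!!}\,.
\]
Then $\E m_n^2=1$, while $m_n(0)\to0$ in probability. The field $m_n\Gamma_n$ has spectral density $e_n*\nu_n$, where $\nu_n$ is a probability measure supported in $|k|\le Cn/R_n$. We take $R_n$ so large that three conditions hold.
\begin{itemize}
\item The density $e_n*\nu_n$ is supported in $\mathcal R_n$ and is at most $e$. This is possible because $e$ is uniformly continuous on $\mathcal R_n$ and $\delta_n>0$.
\item It carries a fraction at least $1-3/n$ of $\vartheta^2(t_n)$.
\item $\E|m_n(X)-m_n(0)|^2\,\E\Gamma_n^2\le\vartheta^2(t_n)/n$, where $X$ is the foot of one backward trajectory from $(0,t_n)$. The law of $X$ depends on neither $K$ nor $R_n$.
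\end{itemize}
Let $\Gamma_0$ be a further independent Gaussian field with spectral density $e-\sum_ne_n*\nu_n\ge0$, and set
\[
\theta_0=\Gamma_0+\sum_{n\ge1}m_n\Gamma_n .
\]
The terms are uncorrelated, so $\theta_0$ has spectral density $e$. It is ergodic, being a factor of a product of mixing Gaussian systems.

Write $\theta_0=(\theta_0-m_n\Gamma_n)+(m_n-m_n(0))\Gamma_n+m_n(0)\Gamma_n$, and evolve the three parts to $(0,t_n)$. The first has mean square at most $3\vartheta^2(t_n)/n$, by (\ref{energy}). The second has mean square at most $\vartheta^2(t_n)/n$, by Jensen's inequality at each level $K$. The third is $m_n(0)$ times a variable of mean square at most $\vartheta^2(t_n)$. After division by $\vartheta(t_n)$ each tends to zero in probability, which proves the theorem.

\medskip
For example, $e$ may be an isotropic Schwartz function with $e(0)>0$. The two-point function then converges to the equipartition scaling solution, by \cite{EX}, although the normalized field has no nonzero limit. So in the class $J_0\ne0$ some assumption like the cumulant condition of \cite{CEFV} is necessary. When $J<\infty$ none is needed.

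\section{Conclusions}

For the Kraichnan model in the inertial-convective range, with any $d\ge2$ and $0<\zeta<2$, we have proved the following.
\begin{itemize}
\item[(i)] Every ergodic initial field with finite variance and $0<J<\infty$ decays self-similarly in law. The limit remembers only the number $J$. In particular it is isotropic, whatever the data.
\item[(ii)] The limit is the Gaussian mixture (\ref{Z}), whose random covariance is an instantaneous dissipation rate. It has two-point function $\Phi_1$, finite moments of all orders, and flatness strictly above $3$.
\item[(iii)] Under the condition (\ref{H}) all $N$-point functions converge, with decay exponents proportional to $N$.
\item[(iv)] Among nonzero continuous spectral densities, $J<\infty$ is necessary and sufficient for the normalized scalar to have a nonzero limit law for every ergodic field with that spectrum.
\end{itemize}
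Several questions remain. We have not proved convergence of the moments above the second for periodic data, nor determined the tails of $Z$. The results concern zero molecular diffusivity, and with a fixed positive diffusivity the amplitude would presumably be set by a modified invariant. It would be of most interest to know whether (i) survives when the velocity has a finite correlation time. Backtransfer is expected there as well, but the martingales used here are no longer available.

\bigskip\bigskip
\noindent{\bf APPENDIX: SMOOTHING OF INTEGRABLE DATA}
\medskip

\noindent We prove that {\it $\tn{\,\|\rho_{1/2}\|_\infty}_p\le C_p\|f\|_1$ for all $f\in L^1\cap L^\infty$ and $p<\infty$.} Related smoothing bounds are in \cite{Hak,DGP}. The proof uses De Giorgi's iteration over levels. By linearity we may take $f\ge0$ and $\|f\|_1=1$.

By (\ref{ito}), $\E\|\rho_s\|_2^2=\la G_0,g_s\ra\le c_0s^{-d/\gamma}$. Divide $[0,s]$ into $n$ equal parts. At the end of each part, whatever happened before, $\|\rho\|_2^2$ exceeds $2c_0(s/n)^{-d/\gamma}$ with conditional probability at most $1/2$. The $L^2$ norm never increases, so
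\[
\mathbb P\big(s^{d/\gamma}\|\rho_s\|_2^2>2c_0n^{d/\gamma}\big)\le2^{-n}.
\]
Thus each moment of $s^{d/\gamma}\|\rho_s\|_2^2/\|f\|_1^2$ is bounded independently of $s$ and $f$.

For $\lambda>0$ and $j\ge0$ put
\[
\tau_j=\tfrac12-2^{-j-1},\qquad a_j=\lambda(1-2^{-j}),\qquad m_j=\|(\rho_{\tau_j}-a_j)_+\|_1 ,
\]
so that $m_0=1$. Let $v_j$ be the result of evolving $(\rho_{\tau_j}-a_j)_+$ from $\tau_j$ to $\tau_{j+1}$. By the preceding paragraph $\|v_j\|_2^2=2^{(j+2)d/\gamma}\,\xi_j\,m_j^2$, where $\tn{\xi_j}_p\le C_p$. By (a), $\rho_{\tau_{j+1}}\le a_j+v_j$. Hence, with $c=2^{1+2d/\gamma}$,
\[
m_{j+1}\le\|(v_j-\lambda2^{-j-1})_+\|_1\le\lambda^{-1}2^{j+1}\|v_j\|_2^2\le\lambda^{-1}c^{\,j+1}\xi_j\,m_j^2 .
\]
Suppose that $\xi_j\le\lambda2^j/(2c^2)$ for all $j$. Then $m_{j+1}\le(2c)^{j-1}m_j^2$, and $m_j\le(2c)^{-j}$ by induction. Since $\|(\rho_{1/2}-\lambda)_+\|_1\le m_j$ for every $j$, it follows that $\rho_{1/2}\le\lambda$. Therefore
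\[
\mathbb P\big(\|\rho_{1/2}\|_\infty>\lambda\big)\le\sum_{j\ge0}\mathbb P\big(\xi_j>\lambda2^j/(2c^2)\big)\le C_p\lambda^{-p}
\]
for every $p$, which gives the claim.

\end{document}
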